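\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\pp}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gK}{\mathfrak K}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\MG}{\overline{\mathfrak M}^{(Gor)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}

\title[Stable surfaces joining components of the moduli space]{Gorenstein stable surfaces joining components of the Gieseker moduli space}
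\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that several classical invariants which separate connected components of the moduli space of surfaces of general type are lost in the stable compactification, already on its Gorenstein locus.

All families of polarised K3 surfaces of a given degree, primitive or not, have a common semi-log-canonical limit, and so do all families of polarised abelian surfaces of a given degree. It follows that the closure of the moduli space of surfaces on the Severi line is connected for every value of $\chi$, and that one Gorenstein stable surface can have arbitrarily many simply connected smoothings which are homeomorphic and pairwise not diffeomorphic.

We also join families of bi-double covers of the quadric, among them the examples of Catanese and Wajnryb.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
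\tableofcontents

\section{Introduction}

The Gieseker moduli space $\gM_{K^2,\chi}$ is an open subset of the projective moduli space $\Mbar_{K^2,\chi}$ of stable surfaces, and between the two lies the space $\MG_{K^2,\chi}$ of Gorenstein stable surfaces. Franciosi, Pardini and Rollenske \cite{FPR} proved that $\MG_{1,2}$ and $\MG_{1,3}$ are irreducible. For larger invariants the Gieseker space can have arbitrarily many connected components \cite{Cat86}. These are usually told apart by a topological invariant, most often the divisibility of the canonical class, or by the branch data of a covering. A basic question about the compactification is whether such components stay apart when the boundary is added.

Two kinds of examples where they do not are known. Manetti \cite{Man01} found arbitrarily many components, consisting of surfaces which are not simply connected, that are joined through surfaces with T-singularities. He also proved that the $\IQ$-Gorenstein smoothings of a surface with T-singularities are all diffeomorphic. Rana and Rollenske \cite{RR} joined the two deformation types of Horikawa surfaces through non-normal surfaces; see \cite{AEHK} for the normal degenerations. In the opposite direction, Liu \cite{Liu} showed that the closures of certain families of surfaces isogenous to a product are connected components of $\Mbar_{K^2,\chi}$.

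Our first result is an analogue of the connectedness of the Hilbert scheme for surfaces with trivial canonical bundle, in which only semi-log-canonical (slc) degenerations are allowed. Polarised K3 surfaces $(Y,L)$ with $L^2=2N$ form one irreducible family for each positive integer $r$ with $r^2\mid N$, where $r$ is the divisibility of $c_1(L)$. The same is true for abelian surfaces, the polarisation then being of type $(r,N/r)$.

\begin{main}\label{thm: A}
For every $N\ge1$ there is a polarised Gorenstein slc surface $(Y_0,L_0)$ which is a limit of polarised K3 surfaces of degree $2N$ and divisibility $r$, for every $r$ with $r^2\mid N$. The same holds with abelian surfaces in place of K3 surfaces. In both cases $\omega_{Y_0}$ is trivial and $|2L_0|$ is base point free.
\end{main}

Consider the double covers of such surfaces branched on a smooth curve in $|2L|$. They form irreducible families $\gK_{N,r}\subset\gM_{4N,N+4}$ in the K3 case and $\gA_{N,r}\subset\gM_{4N,N}$ in the abelian case. Different values of $r$ give different connected components of the Gieseker space.

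\begin{main}\label{thm: B}
For every $N\geq 1$ the closures of all the families $\gK_{N,r}$ have a common point in $\MG_{4N,N+4}$, and the closures of all the families $\gA_{N,r}$ have a common point in $\MG_{4N,N}$.
\end{main}

This has three consequences.
\begin{itemize}
\item The minimal surfaces of maximal Albanese dimension on the Severi line $K^2=4\chi$ fill as many connected components of the Gieseker space as $\chi$ has square divisors. The closures of all these components pass through one point (Corollary \ref{cor: severi}).
\item One Gorenstein stable surface can have arbitrarily many simply connected smoothings which are homeomorphic and pairwise not diffeomorphic (Corollary \ref{cor: smooth structures}). So for slc singularities Manetti's diffeomorphism theorem fails even up to a bounded number of exceptions.
\item By a variant of the construction, the closures of arbitrarily many components of surfaces isogenous to a product can meet (Corollary \ref{cor: isogenous}).
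\end{itemize}

The last result concerns branch data. For line bundles $L_1=(a,b)$ and $L_2=(c,d)$ on $\pp^1\times\pp^1$ let $\gB(L_1,L_2)$ be the family of smooth bi-double covers $z_1^2=\sigma_1$, $z_2^2=\sigma_2$, with $\sigma_i\in H^0(2L_i)$.

\begin{main}\label{thm: C}
Let $L_1=(a,b)$, $L_2=(c,d)$, $L_1'=(a',b')$, $L_2'=(c',d')$ have all entries at least $2$. Assume that $L_1+L_2=L_1'+L_2'$ and that the surfaces in $\gB(L_1,L_2)$ and $\gB(L_1',L_2')$ have the same $\chi$. Assume also one of the following:
\begin{enumerate}
\item $b=d$ and $b'=d'$;
\item the ratios $a/c$, $b/d$, $a'/c'$, $b'/d'$ lie between $1/5$ and $5$.
\end{enumerate}
Then the closures of the two families meet in $\MG_{K^2,\chi}$.
\end{main}

Case (i) is that of the $abc$-surfaces. Among those with fixed $b$ and $a+c$, Catanese and Wajnryb \cite{CW} found arbitrarily many simply connected surfaces which are diffeomorphic and pairwise not deformation equivalent. By Theorem \ref{thm: C} they become deformation equivalent as soon as Gorenstein stable surfaces are admitted.

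We do not obtain a general criterion for two components to be joined. In particular we do not know whether bi-double covers with the same $K^2$ and $\chi$ but different $L_1+L_2$ are always connected through stable surfaces.

The three constructions follow one pattern: we change a degeneration by a finite amount of gluing data which is visible on the general fibre but not on the special one. The special fibres have degenerate cusps. That simple elliptic and cusp singularities can have several smoothing components is classical, see \cite{LW,EF}. Section \ref{sec: abelian} uses degenerations of the kind studied in \cite{Ale}. Section \ref{sec: K3} uses type II degenerations of K3 surfaces \cite{Fri83,Fri84} and Wahl degenerations of del Pezzo surfaces \cite{HP,UZ}. The exchange of two square roots in Section \ref{sec: bidouble} is an algebraic counterpart of the regluing of fibre sums in \cite{CW}; its limits are non-normal bi-double covers as in \cite{AP} and \cite{FPR}.

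\subsection*{Notations and conventions}
The ground field is $\IC$.
\begin{itemize}
\item Families are flat and projective. We write $\Delta$ for a small disc, which we shrink freely. A \emph{limit} of a class of (polarised) surfaces is the fibre over $0$ of a family over $\Delta$ whose other fibres belong to the class. Being a limit means lying in the closure of the class in a suitable Hilbert scheme, so a limit of limits is a limit.
\item The \emph{divisibility} of a non-zero element of a lattice is the largest integer dividing it.
\item Line bundles are written additively.
\end{itemize}

\section{Stable surfaces and double covers}

\subsection{Semi-log-canonical surfaces}
We use the terminology of \cite[Ch.~5]{Kol13}. A demi-normal surface $X$ has a normalisation $\bar X$, a conductor $\bar D\subset\bar X$, and a gluing involution $\tau$ on the normalisation of $\bar D$. It is slc if $K_X$ is $\IQ$-Cartier and $(\bar X,\bar D)$ is log-canonical (lc), and it is a Gorenstein stable surface if moreover $K_X$ is Cartier and ample. Being Gorenstein stable is an open condition in families. We need the following facts.
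\begin{itemize}
\item[(S1)] The triple $(\bar X,\bar D,\tau)$ determines $X$ \cite[Prop.~5.3]{Kol13}.
\item[(S2)] Let $\mathcal X\to\Delta$ be a family with normal total space, and $\mathcal B\geq0$ a $\IQ$-divisor containing no component of $X_0$, with $K_{\mathcal X}+\mathcal B$ $\IQ$-Cartier. Then $(X_0,\mathcal B|_{X_0})$ is slc if and only if $(\mathcal X,X_0+\mathcal B)$ is lc near $X_0$ \cite[Def.-Thm.~2.3]{Kol23}. We apply this only to restrictions of algebraic families.
\item[(S3)] If $\pi\colon X'\to X$ is a finite cover of normal varieties and $K_{X'}+B'=\pi^*(K_X+B)$, then $(X',B')$ is lc if and only if $(X,B)$ is \cite[Prop.~5.20]{KM}. The same holds for abelian covers of demi-normal surfaces, with slc in place of lc \cite[Prop.~2.5]{AP}.
\item[(S4)] If $X$ is projective and slc and $L$ is an ample line bundle, then $H^i(X,K_X+L)=0$ for $i>0$ \cite[Thm.~1.8]{Fuj}.
\end{itemize}

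\subsection{Double covers of surfaces with trivial canonical bundle}
Let $Y$ be a K3 or abelian surface and $L$ an ample line bundle with $L^2=2N$ and divisibility $r$. If $\pi\colon X\to Y$ is the double cover defined by $L$ and a smooth curve in $|2L|$, then
\[K_X=\pi^*L,\qquad K_X^2=4N,\qquad \chi(X)=2\chi(Y)+N.\]
The families $\gK_{N,r}$ and $\gA_{N,r}$ are irreducible because the moduli spaces of polarised K3 and abelian surfaces of a fixed type are. The next lemma is well known.

\begin{lem}\label{lem: distinct}
The surfaces in $\gK_{N,r}$ are simply connected and their canonical class has divisibility $r$. For distinct $r$ the families $\gK_{N,r}$ lie in distinct connected components of the Gieseker space, and so do the families $\gA_{N,r}$.
\end{lem}
\begin{proof}
The branch curve is smooth and ample, so $\pi_1(X)\to\pi_1(Y)$ is an isomorphism \cite[Cor.~2.7]{Nori}.

Let $Y$ be a K3 surface and suppose that $K_X=r'H$. Since $\Pic(X)$ is torsion free, $H$ is invariant under the covering involution and can be linearised. The ramification curve is connected, so one of the two linearisations is trivial along it. Hence $H=\pi^*H'$ and $L=r'H'$. So $K_X$ has divisibility $r$, and this is a deformation invariant.

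If $Y$ is abelian, then $H^1(X,\IZ)=H^1(Y,\IZ)$, and the alternating form $\int_X\alpha\wedge\beta\wedge K_X=2\int_Y\alpha\wedge\beta\wedge L$ has divisibility $2r$. This is again a deformation invariant.
\end{proof}

\begin{lem}\label{lem: A implies B}
Theorem \ref{thm: A} implies Theorem \ref{thm: B}.
\end{lem}
\begin{proof}
Let $\sigma_0\in H^0(2L_0)$ be general, with divisor $B_0$. By Bertini's theorem on a log resolution of the normalisation, $(Y_0,\frac12B_0)$ is slc. By (S3) the double cover $X_0=\{z^2=\sigma_0\}$ is slc. Its dualising sheaf is the pull-back of $L_0$, so it is a Gorenstein stable surface.

Let $(Y_t,L_t)$ be any smoothing of $(Y_0,L_0)$. By (S4) the spaces $H^0(2L_t)$ form a vector bundle over $\Delta$, and so $|2L_t|$ is base point free for small $t$. A general point of the total space of this bundle defines a smooth double cover, and the point $(0,\sigma_0)$ defines $X_0$. Thus $X_0$ lies in the closure of each of the families in question.
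\end{proof}

\section{Abelian surfaces and the Severi line}\label{sec: abelian}

\subsection{Covers which are totally ramified along the double curve}
Let $\mathcal Z\to\Delta$ be a family of surfaces with smooth connected general fibre and Gorenstein slc special fibre $Z_0$. The total space is normal and Gorenstein. Let $(\bar Z,\bar D,\tau)$ be the triple of $Z_0$ and put $U=\mathcal Z\setminus\Sing Z_0$. A surjection $\psi\colon\pi_1(U)\to\IZ/n$ defines an \'etale cover of $U$. We denote by $\pi\colon\mathcal Z^\psi\to\mathcal Z$ its extension to a finite normal cover, and by $Z_0^\psi$ the special fibre.

\begin{prop}\label{prop: twist}
In this situation:
\begin{enumerate}
\item $Z^\psi_0$ is Gorenstein and slc, and its dualising sheaf is $\pi^*\omega_{Z_0}$.
\item Assume that $\psi$ sends a small loop in $\bar Z$ around each component of $\bar D$ to a generator of $\IZ/n$. Then the cover $Z_0^\psi\to Z_0$ depends only on the restrictions of $\psi$ to the connected components of $Z_0\cap U$.
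\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $\pi$ is \'etale in codimension one, so $K_{\mathcal Z^\psi}=\pi^*K_{\mathcal Z}$ and $Z_0^\psi=\pi^*Z_0$. Now apply (S2) and (S3).

(ii) Let $(\bar Z^\psi,\bar D^\psi,\tau^\psi)$ be the triple of $Z_0^\psi$. The surface $\bar Z^\psi$ is the normalisation of $\bar Z$ in the induced \'etale cover of $Z_0\cap U$, so it depends only on the restrictions of $\psi$. By (i) we have $K_{\bar Z^\psi}+\bar D^\psi=\pi^*(K_{\bar Z}+\bar D)$, and the Hurwitz formula shows that $\bar D^\psi$ is the reduced preimage of $\bar D$. The cover is totally ramified along $\bar D$, so $\bar D^\psi\to\bar D$ is birational.

Two general points of $\bar D^\psi$ exchanged by $\tau^\psi$ therefore have distinct images in $\bar D$, and these images are identified in $Z_0$. So $\tau^\psi=\tau$, and we conclude by (S1).
\end{proof}

\subsection{The common limit}\label{ssec: abelian limit}
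Fix $n$ with $n^2\mid N$ and put $\ell=N/n$, so that $n\mid\ell$. Let $\mathcal E\to\Delta$ be the Tate curve with parameter $t^N$. Its fibres are $E_t=\IC^*/t^{N\IZ}$ for $t\neq0$, and $E_0$ is a nodal cubic with smooth locus $\IC^*$. Put $\mathcal P=\mathcal E\times_\Delta\mathcal E$ and let $\Theta$ be the product principal polarisation. The surface $P_0=E_0\times E_0$ is Gorenstein and slc, its dualising sheaf is trivial, and $|2\Theta|$ is base point free on it.

Choose a basis $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $H_1(P_t,\IZ)$, where $\alpha_i,\beta_i$ is an oriented basis for the $i$-th factor and $\alpha_i$ is the unit circle. The monodromy fixes $\alpha_i$ and sends $\beta_i$ to $\beta_i+N\alpha_i$. The loop around $t=0$ in the zero section is a meridian of the irreducible divisor $P_0$, hence
\[\pi_1(\mathcal P\setminus\Sing P_0)=H_1(P_t,\IZ)/\langle N\alpha_1,N\alpha_2\rangle.\]
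Put $\Lambda=H^1(P_t,\IZ)$. It follows that every lattice $\Lambda'$ with $\Lambda\subset\Lambda'\subset\frac1N\Lambda$ defines a cover of $\mathcal P$, \'etale outside $\Sing P_0$, whose general fibre is an abelian surface with first cohomology $\Lambda'$.

Let $a_i,b_i$ be the basis of $\Lambda$ in which $a_i$ is dual to $\beta_i$ and $b_i$ is dual to $\alpha_i$. For a positive divisor $r$ of $n$ set
\[g=\frac{a_1-a_2}{\ell},\qquad h_r=\frac{b_1+b_2+rg}{n},\qquad \Lambda_r=\Lambda+\IZ g+\IZ h_r.\]
Let $\mathcal Y^r\to\mathcal A\to\mathcal P$ be the covers defined by $\Lambda_r\supset\Lambda+\IZ g\supset\Lambda$. We polarise $\mathcal Y^r$ by the pull-back $L$ of $\Theta$.

\begin{prop}\label{prop: abelian}
The general fibre of $(\mathcal Y^r,L)$ is an abelian surface with a polarisation of type $(r,N/r)$. The special fibre is Gorenstein and slc with trivial dualising sheaf, and as a cover of $P_0$ it does not depend on $r$.
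\end{prop}
\begin{proof}
The elements $g,a_2,b_1,h_r$ form a basis of $\Lambda_r$. Up to sign, $c_1(L)$ equals
\begin{align*}
a_1\wedge b_1+a_2\wedge b_2&=(a_1-a_2)\wedge b_1+a_2\wedge(b_1+b_2)\\
&=\ell\, g\wedge b_1+n\, a_2\wedge h_r-r\, a_2\wedge g.
\end{align*}
So $L^2=2\ell n=2N$, and the divisibility of $L$ is $\gcd(\ell,n,r)=r$.

The class $a_1-a_2$ vanishes on $\alpha_1$ and $\alpha_2$, so it comes from $\pi_1(P_0)=\pi_1(\mathcal P)$, and $\mathcal A\to\mathcal P$ is \'etale of degree $\ell$. The normalisation of $A_0$ consists of $\ell$ copies of $\pp^1\times\pp^1$, and on each of them the conductor is the complement of $\IC^*\times\IC^*$.

The cover $\mathcal Y^r\to\mathcal A$ is defined by the character $\psi_r=b_1+b_2+rg$ modulo $n$. The fundamental group of each copy of $\IC^*\times\IC^*$ is generated by $\alpha_1$ and $\alpha_2$, and the loops around the four boundary lines are $\pm\alpha_1$ and $\pm\alpha_2$. Since $\psi_r(\alpha_1)=\psi_r(\alpha_2)=1$ for every $r$, Proposition \ref{prop: twist} applies.
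\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A} for abelian surfaces]
Take $n$ maximal with $n^2\mid N$. Then $r^2\mid N$ if and only if $r\mid n$, and we apply Proposition \ref{prop: abelian}. The polarisation of the special fibre is pulled back from $P_0$, so it does not depend on $r$ and its double is base point free.
\end{proof}

\subsection{Irregular surfaces of general type}
A minimal surface of maximal Albanese dimension satisfies $K^2\geq4\chi$ \cite{Par}. For a surface of general type, equality holds if and only if $q=2$ and the canonical model is a flat double cover of the Albanese surface, branched on an ample curve with at most negligible singularities \cite{BPS,LZ}.

\begin{cor}\label{cor: severi}
The locus of surfaces of maximal Albanese dimension in $\gM_{4\chi,\chi}$ has one connected component for each square divisor of $\chi$. One Gorenstein stable surface lies in the closure of all of them. In particular, the closure of this locus in $\Mbar_{4\chi,\chi}$ is connected.
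\end{cor}
\begin{proof}
By the classification just recalled, the locus is the union of the closures of the families $\gA_{\chi,r}$ in the Gieseker space. Apply Lemmas \ref{lem: distinct} and \ref{lem: A implies B}.
\end{proof}

\begin{cor}\label{cor: isogenous}
For every $k$ there is a Gorenstein stable surface lying in the closure of at least $k$ connected components of the Gieseker space which parametrise surfaces isogenous to a product.
\end{cor}
\begin{proof}
Take $N=n^2$ in Section \ref{ssec: abelian limit}. Let $\mathcal C\to\mathcal E$ be the double cover branched on a general member of $|2O|$, where $O$ is the zero section. Let $\mathcal X^r$ be the pull-back of $\mathcal Y^r$ to $\mathcal C\times_\Delta\mathcal C$. Its special fibre does not depend on $r$. It is obtained from $Y_0$ by two double covers branched on general members of base point free pencils, and its canonical bundle is the pull-back of $\Theta$. So it is Gorenstein and stable.

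The general fibre is an \'etale Galois cover of $C_t\times C_t$, where $C_t$ has genus $2$. Its group $G_r$ is dual to $\Lambda_r/\Lambda\cong\IZ/r\times\IZ/(n^2/r)$. The restrictions of $g$ and $h_r$ to either factor $E_t$ generate a subgroup of order $n^2$ of $H^1(E_t,\IQ/\IZ)$, so the fundamental group of either factor $C_t$ surjects onto $G_r$. Hence $X^r_t=(C_1\times C_2)/G_r$, with $G_r$ acting faithfully on both curves. This is the minimal realisation of $X_t^r$, and the group of the minimal realisation is constant on connected components of the Gieseker space \cite[Prop.~3.13, Thm.~4.14]{Cat00}. It remains to choose $n$ with at least $k$ divisors.
\end{proof}

\section{K3 surfaces and the divisibility of the canonical class}\label{sec: K3}

Write $N=m^2d$ with $d$ square free. If $m=1$ there is only one family, and any of its members satisfies Theorem \ref{thm: A}. So we assume $m\geq2$.

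\subsection{A degenerate del Pezzo surface of degree $1$}
Take a line and a conic in $\pp^2$ meeting transversally. Blow up $m-2$ times, first at one of the two intersection points, and then always at the point where the conic meets the last exceptional curve. Then blow up one general point of the last exceptional curve (of the line, if $m=2$) and eight general points of the conic. The resulting surface has $K^2=2-m$ and contains an anticanonical cycle of $m$ rational curves with self-intersections
\[0,\ -(m+2),\ -2,\ \dots,\ -2,\]
the first one being the line. The other curves form the chain of the Wahl singularity $\frac1{m^2}(1,m-1)$. We contract them to a point $P$, which raises $K^2$ by $m-1$. The image $D$ of the line is an irreducible anticanonical curve with a node at $P$ and $D^2=1$. After contracting the $(-2)$-curves disjoint from $D$, if there are any, we obtain a surface $V$ on which $-K_V\sim D$ is ample. Near $P$ the pair $(V,D)$ is toric:
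\[(V,D)=\bigl(\{xy=z^m\},\{z=0\}\bigr)/\mu_m,\qquad\text{with weights }(1,-1,1).\]

A log del Pezzo surface has no local-to-global obstructions to $\IQ$-Gorenstein deformations \cite[Prop.~3.1]{HP}. So there is a $\IQ$-Gorenstein smoothing $\mathcal V\to\Delta$ given near $P$ by $\{xy=z^m+t\}/\mu_m$. Its general fibre $V_t$ is a del Pezzo surface of degree $1$, and $\mathcal L=-mK_{\mathcal V}$ is a relatively ample line bundle. By Kawamata--Viehweg vanishing $H^1(V,-K_V)=0$, so $D$ extends to a divisor $\mathcal D\in|-K_{\mathcal V}|$. For $t\neq0$ put $W_t=-K_{V_t}|_{D_t}$, a line bundle of degree $1$.

\begin{lem}\label{lem: tate}
After a change of the coordinate $t$, the family $\mathcal D$ can be identified with the Tate curve with parameter $t^m$ in such a way that $W_t$ is the line bundle of the point $t^\nu\in\IC^*/t^{m\IZ}$, for some integer $\nu$ prime to $m$.
\end{lem}
\begin{proof}
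The cover $\{xy=z^m+t\}$ is smooth, with coordinates $x,y,z$. On it $\mathcal D$ is defined by a semi-invariant equation $z+th=0$. This is a smooth surface with coordinates $x,y$, on which $t$ is a unit times $xy$. Hence $\mathcal D$ is $\IC^2/\mu_m$ near $P$, with weights $(1,-1)$. So $\mathcal D$ smooths the node of $D$ and has an $A_{m-1}$ point there. After choosing a section through the smooth locus, $\mathcal D$ is the Tate curve with a parameter vanishing to order $m$, which we may take to be $t^m$.

The group $\mu_m$ acts on $dx\wedge dy\wedge dz$ with weight $1$, so $-K_{\mathcal V}|_{\mathcal D}$ generates the local class group $\IZ/m$ of $\mathcal D$ at $P$. The unique effective divisor of $W_t$ defines a meromorphic section $t^\nu u(t)$ of the Tate curve, with $u$ a unit. The special fibre of $\mathcal D$ is reduced and irreducible, so the closure of this section is linearly equivalent to $-K_{\mathcal V}|_{\mathcal D}$. On the minimal resolution the section meets the component of the special fibre indexed by $\nu$ modulo $m$, so its local class is $\nu$ times a generator. Thus $\nu$ is prime to $m$. Finally, translation by $u(t)$ is an automorphism of $\mathcal D$, and we use it to arrange $u=1$.
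\end{proof}

\subsection{Gluing two copies}\label{ssec: gluing}
For $\zeta\in\mu_m$ let $\zeta^*\mathcal V$ be the pull-back of $\mathcal V$ under $t\mapsto\zeta t$. By Lemma \ref{lem: tate}, both $\mathcal D$ and $\zeta^*\mathcal D$ are the Tate curve with parameter $t^m$. The resulting isomorphism $\mathcal D\cong\zeta^*\mathcal D$ is the identity on the special fibre, whereas for $t\neq0$ it gives
\begin{equation}\label{eq: period}
W_{\zeta t}-W_t=\zeta^\nu\in\IC^*/t^{m\IZ}=\Pic^0(D_t).
\end{equation}
This point has the same order as $\zeta$. In particular $\mathcal L$ and $\zeta^*\mathcal L$ agree on all smooth fibres of $\mathcal D$. They then agree on $\mathcal D$, because the Picard scheme of a family of integral curves is separated.

Gluing along $\mathcal D\times\{0\}$ and $\mathcal D\times\{\infty\}$ we define
\[\mathcal Y^\zeta=\mathcal V\ \cup\ (\mathcal D\times\pp^1)\ \cup\ \zeta^*\mathcal V.\]
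If $d=1$ we omit the middle piece and glue the other two along $\mathcal D$. The line bundles $\mathcal L$, $\mathcal L|_{\mathcal D}\boxtimes\OO_{\pp^1}(m(d-1))$ and $\zeta^*\mathcal L$ glue to a relatively ample line bundle $L$. On each fibre
\[L^2=m^2+2m\cdot m(d-1)+m^2=2N.\]
We have glued flat families along flat closed subfamilies, so $\mathcal Y^\zeta$ is flat over $\Delta$ and its fibres are obtained by gluing the fibres.

\begin{lem}\label{lem: Y0}
The special fibre $(Y_0,L_0)$ of $(\mathcal Y^\zeta,L)$ does not depend on $\zeta$. It is slc, $\omega_{Y_0}$ is trivial, and $|2L_0|$ is base point free.
\end{lem}
\begin{proof}
On the special fibre the gluing maps do not depend on $\zeta$. The pieces form a chain with connected reduced intersections, so a line bundle on $Y_0$ is determined by its restrictions to them. This proves the first claim.

The surface $Y_0$ is $S_2$, being glued from $S_2$ surfaces along reduced curves, and it has normal crossings in codimension one. Its normalisation with the conductor consists of two copies of $(V,D)$ and, if $d>1$, of $\pp^1\times\pp^1$ with its toric boundary. These pairs are lc. Each piece has a nowhere vanishing logarithmic $2$-form whose residues generate $\omega_D$. We rescale these forms successively along the chain so that the residues are opposite. This trivialises $\omega_{Y_0}$ outside finitely many points, hence everywhere. So $Y_0$ is Gorenstein and slc.

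The line bundle $2L_0|_D$ has degree $2m$ on an integral curve of arithmetic genus $1$, so $2L_0$ is base point free on $D$ and on $D\times\pp^1$. Sections on $D$ extend to $V$, because $H^1(V,-(2m-1)K_V)=0$ by Kawamata--Viehweg vanishing. So any base point lies in a copy of $V\setminus D$. But the section of $2L_0|_V$ with divisor $2mD$ extends by zero to $Y_0$, and it has no zero in $V\setminus D$.
\end{proof}

\subsection{Smoothing the general fibre}
Fix $\zeta$ and $t\neq0$, and put $Y=Y^\zeta_t$. This is a chain of smooth surfaces $S_i$ meeting transversally along copies of the elliptic curve $D_t$. As above $\omega_Y$ is trivial, and the Mayer--Vietoris sequence gives $H^1(\OO_Y)=0$.

\begin{prop}\label{prop: K3}
The pair $(Y,L)$ is a limit of polarised K3 surfaces of divisibility $m/\operatorname{ord}(\zeta)$.
\end{prop}
\begin{proof}
\emph{Step 1: roots of $L$ on $Y$.} On each del Pezzo component the canonical class is primitive, so $L$ has an $r$-th root there if and only if $r\mid m$, and this root is $-\frac mrK$. Any line bundle on $D_t\times\pp^1$ has the same restriction to the two ends, and $r\mid m$ implies $r\mid m(d-1)$. By \eqref{eq: period}, $L$ therefore has an $r$-th root in $\Pic(Y)$ if and only if $r\mid m$ and $\zeta^{m/r}=1$, that is, if and only if $r$ divides $m/\operatorname{ord}(\zeta)$.

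\emph{Step 2: existence of a polarised smoothing.} We follow the method of \cite{Fri83}. Let $T$ be the tangent sheaf of $Y$ and $\mathcal T^1=\mathcal Ext^1(\Omega_Y,\OO_Y)$. On each double curve $\mathcal T^1$ is the product of the two normal bundles. It has degree $1$, or $2$ if $d=1$. So $H^1(\mathcal T^1)=0$, and $\mathcal T^1$ has a section $s$ with only simple zeros, at least one on each double curve.

Let $\Omega'$ be $\Omega_Y$ modulo torsion. It is the sheaf of $1$-forms on the components which agree on the double curves. The sheaves $T$ and $\Omega'$ are Cohen--Macaulay and dual to each other, so $H^i(T)$ is Serre dual to $H^{2-i}(\Omega')$. A global section of $\Omega'$ vanishes on the rational components, hence on the double curves, hence on $D_t\times\pp^1$. So $H^2(T)=0$. It follows that $\Ext^2(\Omega_Y,\OO_Y)=0$ and that the sequence
\[0\to H^1(T)\to\Ext^1(\Omega_Y,\OO_Y)\to H^0(\mathcal T^1)\to0\]
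is exact. In particular the deformation space of $Y$ is smooth.

Since $h^1(\OO_Y)=0$ and $h^2(\OO_Y)=1$, the locus to which $L$ extends is defined by one equation. The differential of this equation on $H^1(T)$ is the cup product with $c_1(L)\in H^1(\Omega')$. This class is non-zero, as one sees on any component, so by duality the differential is non-zero on $H^1(T)$. Hence the locus is smooth and its tangent space surjects onto $H^0(\mathcal T^1)$.

As $L$ is ample, we obtain a deformation $(\mathcal S,\mathcal H)$ of $(Y,L)$ over a smooth algebraic curve, with local parameter $u$, which induces $s$. Along a double curve it has local equation $xy=u\,s(z)+O(u^2)$. So the general fibre is smooth, and the only singularities of $\mathcal S$ near $Y$ are ordinary double points $xy=uz$ at the zeros of $s$. Since $\omega_Y$ is trivial and $H^1(\OO_Y)=0$, the general fibre is a K3 surface.

\emph{Step 3: the divisibility on the general fibre.} A neighbourhood of $Y$ in $\mathcal S$ retracts onto $Y$. So if $L$ has an $r$-th root on $Y$, then $c_1(\mathcal H)$ is divisible by $r$ on the nearby fibres.

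Conversely, suppose that $\mathcal H$ has an $r$-th root on the geometric generic fibre. The root is unique, hence Galois invariant, and by Tsen's theorem it is defined on the generic fibre. Taking closures we get a Weil divisor $\mathcal W$ with
\[r\mathcal W\sim\mathcal H+\sum c_iS_i\]
near $Y$. At an ordinary double point on $S_i\cap S_{i+1}$ the local analytic class group is $\IZ$, and $S_i$, $S_{i+1}$ have classes $1$, $-1$. So $c_i\equiv c_{i+1}$ modulo $r$ for all $i$. Using $\sum S_i\sim0$ and changing $\mathcal W$ by components of $Y$, we may assume $r\mathcal W\sim\mathcal H$. The local class groups are torsion free, so $\mathcal W$ is Cartier, and it restricts to an $r$-th root of $L$. The claim now follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A} for K3 surfaces]
If $r^2\mid N$ then $r\mid m$. Choose $\zeta$ of order $m/r$. The pair $(Y_0,L_0)$ of Lemma \ref{lem: Y0} is a limit of the pairs $(Y^\zeta_t,L)$, and by Proposition \ref{prop: K3} these are limits of polarised K3 surfaces of degree $2N$ and divisibility $r$.
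\end{proof}

By Lemma \ref{lem: A implies B} this also completes the proof of Theorem \ref{thm: B}.

\begin{cor}\label{cor: smooth structures}
Let $r_1,\dots,r_k$ be distinct positive integers. There is a Gorenstein stable surface with simply connected smoothings $X_1,\dots,X_k$ such that $K_{X_i}$ has divisibility $r_i$. The $X_i$ are pairwise not diffeomorphic. If all the $r_i$ are odd, they are homeomorphic.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm: B} and Lemma \ref{lem: distinct} with $N=(r_1\cdots r_k)^2$. The signature $K^2-8\chi=-4N-32$ is non-zero, so a diffeomorphism between two of the $X_i$ would preserve the orientation. An orientation preserving diffeomorphism between minimal surfaces of general type preserves the canonical class up to sign \cite{FM}, hence also its divisibility. If the $r_i$ are odd, the intersection forms are odd and indefinite, with the same rank and signature, and the surfaces are homeomorphic by Freedman's theorem \cite{Fre}.
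\end{proof}

\section{Bi-double covers of the quadric}\label{sec: bidouble}

Put $Q=\pp^1\times\pp^1$, with coordinates $(u,v)$, and let $(a,b)$ denote the line bundle of forms of degree $a$ in $u$ and $b$ in $v$. With $L=L_1+L_2$, a surface in $\gB(L_1,L_2)$ has
\[K^2=4(K_Q+L)^2,\qquad \chi=4+L(K_Q+L)-L_1L_2.\]
We assume the hypotheses of Theorem \ref{thm: C}, and we may assume that $\{L_1,L_2\}\neq\{L_1',L_2'\}$.

\subsection{Numerical data}
\begin{lem}\label{lem: numerics}
Up to interchanging the two pairs, or the two members of a pair, we can write
\begin{align*}
L_1&=M+sF+P_1,& L_2&=M+P_2,\\
L_1'&=M+sF+P_2,& L_2'&=M+P_1.
\end{align*}
Here $F=(p_1,p_2)$ with $p_1,p_2\geq0$ coprime, $P_1=(kp_1,0)$, $P_2=(0,kp_2)$, and $s,k\geq1$. The entries of $M$ are at least $2$, and those of $2M-F$ are non-negative.
\end{lem}
\begin{proof}
The classes $\alpha=L_1-L_2'$ and $\beta=L_1-L_1'$ are non-zero, and $L_1-L_2=\alpha+\beta$, $L_1'-L_2'=\alpha-\beta$. The equality of the two values of $\chi$ means $L_1L_2=L_1'L_2'$, that is, $\alpha\beta=0$. The permitted interchanges allow us to swap $\alpha$ and $\beta$ and to change their signs independently.

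The intersection form has signature $(1,1)$, so we may assume $\alpha^2\geq0$. Then we may assume $\alpha=s(p_1,p_2)$ and $\beta=k(p_1,-p_2)$ as in the statement. The formulae hold with $M=L_2-P_2=L_2'-P_1=(c,d')$.

In case (i) of Theorem \ref{thm: C} we have $F=(1,0)$. In case (ii) we have $2p_1\leq(s+k)p_1=a-c\leq4c$, and likewise $2p_2\leq b'-d'\leq4d'$. In both cases $2M-F$ has non-negative entries.
\end{proof}

Let $\varphi_1,\varphi_2\colon\pp^1\to\pp^1$ be general morphisms of degrees $p_1,p_2$; degree $0$ means a constant map. We represent the class $F$ by the smooth connected curve
\[F=\{\varphi_1(u)=\varphi_2(v)\}\subset Q,\]
with equation $f$. Since $P_i=\varphi_i^*\OO(k)$, there is an isomorphism $\iota\colon P_1|_F\to P_2|_F$ which identifies $\varphi_1^*\phi$ with $\varphi_2^*\phi$ for every binary form $\phi$ of degree $2k$.

Choose three general such forms $\phi,\phi',\phi''$ and general sections $A\in H^0(2M-F)$, $G\in H^0(2M+2sF)$, $H\in H^0(2M)$. For $i=1,2$ put
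\[A_i=A\cdot\varphi_i^*\phi,\qquad G_i=G\cdot\varphi_i^*\phi',\qquad H_i=H\cdot\varphi_i^*\phi''.\]
Under $\iota$ the restrictions of these sections to $F$ do not depend on $i$. We denote them by $\bar A,\bar G,\bar H$. They have positive degree and simple zeros, and no two of them have a common zero.

\subsection{The degeneration}
Let $\tau$ be the coordinate on $\Delta$, and consider the sections
\begin{equation}\label{eq: branch}
\sigma_1=f^{2s+1}A_1+\tau^{2s+1}G_1\in H^0(2L_1),\qquad \sigma_2=fA_2+\tau H_2\in H^0(2L_2).
\end{equation}
Let $\mathcal Y$ be the blow-up of $Q\times\Delta$ along $F\times\{0\}$, and $\rho\colon\mathcal Y\to Q$ the projection. The special fibre is $Y_0=Q\cup R$, where $R$ is ruled over $F$ and meets $Q$ along $F$. Let $\xi$ and $\eta$ be equations of $R$ and $Q$ with $\tau=\xi\eta$, and write $f=\xi w$. The sections $w$ and $\eta$ have no common zero, and
\[\sigma_1=\xi^{2s+1}\delta_1,\quad \sigma_2=\xi\delta_2,\qquad \delta_1=w^{2s+1}A_1+\eta^{2s+1}G_1,\quad \delta_2=wA_2+\eta H_2.\]
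Let $\mathcal D_i$ be the divisor of $\delta_i$ and put $\mathcal B=\frac12(\mathcal D_1+\mathcal D_2)$.

\begin{lem}\label{lem: lc}
Near $Y_0$ the pair $(\mathcal Y,Y_0+\mathcal B)$ is lc, and $Y_0+\mathcal D_1+\mathcal D_2$ is reduced.
\end{lem}
\begin{proof}
By (S2) it is enough to show that the pairs induced on $Q$ and on $R$ are lc. On $Q$ the boundary is
\[F+\{A=0\}+\tfrac12\{\varphi_1^*\phi=0\}+\tfrac12\{\varphi_2^*\phi=0\}.\]
The last two terms consist of rulings transversal to $F$, and $A$ is general in a base point free system. So the support has normal crossings, except at ordinary triple points with coefficients $1,\frac12,\frac12$. This pair is lc.

On $R$ the boundary is $\{\eta=0\}+\frac12\{\delta_1=0\}+\frac12\{\delta_2=0\}$. Near $\eta=0$ we set $w=1$, and the curves are $\bar A+\eta^{2s+1}\bar G=0$ and $\bar A+\eta\bar H=0$. They meet $\eta=0$ exactly at the zeros of $\bar A$, where $\bar A$ and $\eta$ are local coordinates. Since $s\geq1$ and $\bar H\neq0$ there, these points are again ordinary triple points with coefficients $1,\frac12,\frac12$.

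Away from $\eta=0$ we set $\eta=1$. The curves $w^{2s+1}\bar A+\bar G=0$ and $w\bar A+\bar H=0$ are smooth, by the conditions on the zeros of $\bar A,\bar G,\bar H$. Each of them is an lc boundary with coefficient $1$, so their average is an lc boundary as well.

Each $\mathcal D_i$ cuts a reduced curve on $Q$ and on $R$, so it is reduced and contains neither of them. On $R$ the curve $\delta_2=0$ is a section of the ruling which meets $\delta_1=0$ transversally at the triple points, so $\delta_1$ and $\delta_2$ have no common component there. A common component of $\mathcal D_1$ and $\mathcal D_2$ is a Cartier divisor, so it would be disjoint from $R$ and would cut on $Q$ a part of $\{A=0\}$ disjoint from $F$. This is impossible: either $F$ is ample, or $F$ is a ruling and $\{A=0\}$ is irreducible and ample.
\end{proof}

Let $\pi\colon\mathcal X\to\mathcal Y$ be the normalisation of the $(\IZ/2)^3$-cover obtained by adjoining $t=\sqrt\tau$, $\sqrt{\sigma_1}$ and $\sqrt{\sigma_2}$. We regard $\mathcal X$ as a family over the $t$-disc. Locally on $\mathcal Y$ consider the algebra
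\[\mathcal S=\OO_{\mathcal Y}[x,y,z_1,z_2]/(x^2-\xi,\ y^2-\eta,\ z_1^2-\delta_1,\ z_2^2-\delta_2).\]
It is normal, because $\xi\eta\delta_1\delta_2$ is reduced. Its even part $\mathcal S^+$, the invariants of the simultaneous sign change of the four variables, is normal of rank $8$ and contains
\[t=xy,\qquad \sqrt{\sigma_1}=x^{2s+1}z_1,\qquad \sqrt{\sigma_2}=xz_2.\]
Hence $\pi_*\OO_{\mathcal X}=\mathcal S^+$. The product $z=z_1z_2=\sqrt{\sigma_1\sigma_2}/\xi^{s+1}$ is a global section of the pull-back of the line bundle $\mathcal L=\rho^*L-(s+1)R$.

\begin{lem}\label{lem: stable}
The special fibre $X_0$ is a Gorenstein stable surface in the closure of $\gB(L_1,L_2)$.
\end{lem}
\begin{proof}
By the Hurwitz formula $K_{\mathcal X}+X_0=\pi^*(K_{\mathcal Y}+Y_0+\mathcal B)$. So $X_0$ is slc by Lemma \ref{lem: lc}, (S2) and (S3). The divisor $\pi^*\mathcal B$ is the zero divisor of $z$. Hence $K_{\mathcal X}$ is Cartier, and it is the pull-back of
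\[K_{\mathcal Y}+\mathcal L=\rho^*(K_Q+2M+P_1+P_2)+s\,\{w=0\}.\]
The class in brackets is ample on $Q$. The divisor $\{w=0\}$ is disjoint from $Q$ and cuts on $R$ a section of self-intersection $F^2\geq0$. So $K_{\mathcal Y}+\mathcal L$ is ample on both components, and $X_0$ is Gorenstein and stable.

For small $t\neq0$ the fibre $X_t$ is therefore stable too. It is the bi-double cover of $Q$ defined by \eqref{eq: branch}, and moving $\sigma_1,\sigma_2$ to general sections shows that it lies in the closure of $\gB(L_1,L_2)$.
\end{proof}

\subsection{Exchanging the square roots}
\begin{proof}[Proof of Theorem \ref{thm: C}]
We repeat the construction with the sections
\[\sigma_1'=f^{2s+1}A_2+\tau^{2s+1}G_2\in H^0(2L_1'),\qquad \sigma_2'=fA_1+\tau H_1\in H^0(2L_2').\]
The threefold $\mathcal Y$ and the line bundle $\mathcal L$ are unchanged. Lemmas \ref{lem: lc} and \ref{lem: stable} give a Gorenstein stable surface $X_0'$ in the closure of $\gB(L_1',L_2')$. We claim that $X_0'\cong X_0$.

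Taking even parts in the exact sequence
\[0\to\mathcal S/(xy)\to\mathcal S/(y)\oplus\mathcal S/(x)\to\mathcal S/(x,y)\to0\]
shows that $X_0$ is the push-out of a cover $X_Q\to Q$ and a cover $X_R\to R$ along a common closed curve $C$. We compare these three schemes with their primed counterparts.

The cover $X_Q$ is generated by $xz_1$, $xz_2$ and $z$, which are square roots of $fA_1$, $fA_2$ and $A_1A_2$. The cover $X'_Q$ has the same description with $A_1$ and $A_2$ interchanged. So exchanging $z_1$ and $z_2$ defines an isomorphism $X_Q\cong X_Q'$ over $Q$, and it sends $z$ to $z'$.

The cover $X_R$ is generated by $yz_1$, $yz_2$ and $z$. These are square roots of $\eta\delta_1$, $\eta\delta_2$ and $\delta_1\delta_2$, with values in the restrictions to $R$ of $\rho^*L_1-(s+1)R$, $\rho^*L_2-R$ and $\mathcal L$. Since $\rho(R)=F$, the isomorphisms $\iota$ and $\iota^{-1}$ identify $\rho^*L_1$ with $\rho^*L_1'$ and $\rho^*L_2$ with $\rho^*L_2'$ on $R$, and they carry $\delta_i|_R$ to $\delta_i'|_R$. Their tensor product is the identity of $\rho^*L$. So they define an isomorphism $X_R\cong X_R'$ over $R$, which also sends $z$ to $z'$.

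Finally, the even part of $\mathcal S/(x,y)$ is generated over $\OO_F$ by $z$ alone: $C$ is the curve $z^2=A_1A_2$ in the total space of $\mathcal L|_F$, and so is $C'$. Both isomorphisms therefore restrict to the identity of this curve, and they glue to an isomorphism $X_0\cong X_0'$.
\end{proof}

\begin{rem}
Hypotheses (i) and (ii) of Theorem \ref{thm: C} were used only to ensure that $2M-F$ has non-negative entries. This lets both branch curves contain $F$ with odd multiplicity at $\tau=0$, which is what makes the exchange of $z_1$ and $z_2$ invisible on the double curve. We do not know whether the theorem holds without these hypotheses.
\end{rem}

\begin{thebibliography}{AEHK25}

\bibitem[AEHK25]{AEHK} H.~Akaike, M.~Enokizono, M.~Hattori, Y.~Koto, \emph{Normal stable degenerations of Noether--Horikawa surfaces}, arXiv:2507.17633.

\bibitem[Ale02]{Ale} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002), 611--708.

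\bibitem[AP12]{AP} V.~Alexeev, R.~Pardini, \emph{Non-normal abelian covers}, Compos. Math. 148 (2012), 1051--1084.

\bibitem[BPS16]{BPS} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016), 734--743.

\bibitem[Cat86]{Cat86} F.~Catanese, \emph{Connected components of moduli spaces}, J. Differential Geom. 24 (1986), 395--399.

\bibitem[Cat00]{Cat00} F.~Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[CW07]{CW} F.~Catanese, B.~Wajnryb, \emph{Diffeomorphism of simply connected algebraic surfaces}, J. Differential Geom. 76 (2007), 177--213.

\bibitem[EF21]{EF} P.~Engel, R.~Friedman, \emph{Smoothings and rational double point adjacencies for cusp singularities}, J. Differential Geom. 118 (2021), 23--100.

\bibitem[FPR17]{FPR} M.~Franciosi, R.~Pardini, S.~Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. 290 (2017), 794--814; arXiv:1511.03238.

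\bibitem[Fre82]{Fre} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[Fri83]{Fri83} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

\bibitem[Fri84]{Fri84} R.~Friedman, \emph{A new proof of the global Torelli theorem for K3 surfaces}, Ann. of Math. 120 (1984), 237--269.

\bibitem[FM97]{FM} R.~Friedman, J.~Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997), 445--479.

\bibitem[Fuj14]{Fuj} O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1 (2014), 194--228.

\bibitem[HP10]{HP} P.~Hacking, Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

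\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, 2023.

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[Liu12]{Liu} W.~Liu, \emph{Stable degenerations of surfaces isogenous to a product II}, Trans. Amer. Math. Soc. 364 (2012), 2411--2427.

\bibitem[LW86]{LW} E.~Looijenga, J.~Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology 25 (1986), 261--291.

\bibitem[LZ19]{LZ} X.~Lu, K.~Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem[Man01]{Man01} M.~Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. 143 (2001), 29--76.

\bibitem[Nor83]{Nori} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

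\bibitem[Par05]{Par} R.~Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem[RR24]{RR} J.~Rana, S.~Rollenske, \emph{Standard stable Horikawa surfaces}, Algebr. Geom. 11 (2024), 569--592.

\bibitem[UZ25]{UZ} G.~Urz\'ua, J.~P.~Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, preprint, 2025.

\end{thebibliography}
\end{document}
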